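\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\numberwithin{equation}{section}
\numberwithin{thm}{section}
\numberwithin{defn}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sHom}{\mathcal{H}\mathit{om}}

\begin{document}

\title{Derivations and filtered deformations of elliptic algebras}
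\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The filtered deformations of a graded algebra have a good moduli space
once one controls its derivations of negative degree.  Rains used this to
show that the filtered deformations of an elliptic algebra form a closed
substack of a weighted projective space, and also showed that they preserve
the center when the twisting translation is torsion.  His argument passes
through Azumaya algebras on a cone and specialization to finite fields.  We
give a direct proof of both statements that uses neither.  A derivation
extends to a skew Laurent ring over the function field of the curve, where
the element inducing it can be written down and seen to have no poles.
\end{abstract}

\tableofcontents

\section{Introduction}

This note grew out of the question of whether a theorem of Rains
\cite{Rains} about algebras in characteristic $0$ really needs finite
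fields for its proof.  To describe the algebras, fix an elliptic curve $E$
over a field $k$ of characteristic $0$, a translation $\tau$ of $E$, a line
bundle $\sL$ of positive degree, and a vector bundle $V$ of rank $r>0$.
Let $\Psi$ be the autoequivalence $M\mapsto \sL\otimes(\tau^{-1})^*M$ of
the category of coherent sheaves.  The associated {\em elliptic algebra} is
\begin{equation}\label{eq:B}
B=\bigoplus_{n\in\Z}\Hom(V,\Psi^nV),\qquad
ab=\Psi^m(b)\circ a\quad\text{for }a\in B_m.
\end{equation}
For $V=\sO_E$ this is a twisted homogeneous coordinate ring in the sense of
\cite{AV}.  A {\em filtered deformation} of $B$ is a filtered algebra $A$
together with an isomorphism $\gr A\cong B$.

The two main results of \cite[\S2]{Rains} on these deformations are that
(a) their moduli stack embeds as a closed substack in a weighted projective
space, and (b) when $\tau$ has finite order, each of them satisfies $\gr
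Z(A)=Z(B)$, where $Z$ denotes the center.  We reprove both, for all $V$,
$\sL$ and $\tau$.  (The later sections of \cite{Rains}, on resolutions and
on del Pezzo surfaces, are not our subject here.)

The substance of both results is that certain derivations of $B$ are inner.
The proof in \cite{Rains}, the only earlier one we know, has three stages.
One first computes the multiderivations of the commutative cone over an
elliptic curve.  Next, for $\tau$ torsion, one realizes $B$ as the sections
of an Azumaya algebra on the punctured cone over $E/\langle\tau\rangle$.
Finally, for $\tau$ of infinite order, one uses Atiyah's classification of
bundles to specialize everything through a chain of discrete valuation
rings to a finite field, where $\tau$ becomes torsion.  A separate lemma is
needed there, since the second stage uses characteristic $0$.  Finite
presentation of $B$ is obtained by a similar specialization.

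We replace all three stages by a calculation at the generic point of $E$.
In this approach the case that required finite fields becomes the easiest
one.  If $D$ is a derivation of degree $d$ and $\tau^d\ne1$, then $D$ is
the commutator with
\[
(f\circ\tau^{-d}-f)^{-1}D(f)
\]
for {\em any} rational function $f$ not invariant under $\tau^d$.  This
element has no pole at a given point $x$, because we may take $f$ to
separate $x$ from $\tau^{-d}x$.  When $\tau^d=1$, the obstructions to $D$
being inner are sections of a line bundle of degree $d\deg\sL$, and so
vanish for $d<0$.

Several ingredients come from earlier work.  The displayed formula is the
classical proof that a skew derivation of a field is inner when the
twisting automorphism is nontrivial \cite[Ch.~2]{Cohn}.  Computing
derivations in a localization and then returning to the original algebra is
a familiar strategy for quantum algebras; see \cite{LL}, which builds on
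\cite{OP}.  The gluing of local solutions by making them traceless is taken
from \cite{Rains}.  The two formal steps leading from derivations to (a)
and (b) are also not new in idea.  The first is a normal form argument, as
in \cite{Rains}, which we carry out with Hochschild cochains
\cite{Gerstenhaber} in the manner of \cite[\S4.2]{Polishchuk}.  The second
is the lifting argument of Hayashi \cite{Hayashi}, again as used in
\cite{Rains}.  We prove both in full, and no result of \cite{Rains} is
assumed.

\medskip

Section 2 contains the calculation of derivations.  In Section 3 we deduce
(a), with the weights given by the negative part of $\HH^2(B)$.  In Section
4, which is independent of Section 3, we deduce (b).

\section{Derivations of elliptic algebras}

Whether a derivation is inner, whether an algebra is finitely presented,
and whether a central element has a central lift are all unaffected by
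extending the ground field.  When proving statements of these kinds, we
therefore take $k$ to be algebraically closed.  Derivations are $k$-linear,
and $\ad(p)$ denotes the derivation $a\mapsto[p,a]=pa-ap$.

The functor $\Psi$ raises every Harder--Narasimhan slope by $\deg\sL>0$.
Thus for vector bundles $W$, $W'$, Serre duality gives
\begin{equation}\label{eq:vanish}
\Ext^1(W,\Psi^nW')^*\cong\Hom(\Psi^nW',W)=0\qquad\text{for }n\gg0,
\end{equation}
with a bound depending only on the slopes of $W$ and $W'$.  In particular,
$B_n=0$ for $n\ll0$.

Let $K=k(E)$, with automorphism $\sigma(f)=f\circ\tau^{-1}$.  Let $Q_n$ be
the space of {\em rational} sections of $\sHom(V,\Psi^nV)$.  The product
\eqref{eq:B} makes $Q=\bigoplus_nQ_n$ a graded algebra, in which $B_n$
consists of the elements of $Q_n$ that are regular at every point.  We have
$Q_0\cong\Mat_r(K)$, with center $K$, and
\begin{equation}\label{eq:skew}
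qf=\sigma^n(f)q\qquad\text{for }q\in Q_n,\ f\in K.
\end{equation}
We say that $q\in Q_n$ is {\em invertible at $x$} if it induces an
isomorphism of stalks at $x$.  Such an element is a unit of $Q$.  Note that
$\Psi^m(q)$ is regular (or invertible) at $x$ iff $q$ is regular (or
invertible) at $\tau^{-m}x$.  Fix a nonzero rational section $\ell$ of
$\sL$ and a basis $v_1,\dots,v_r$ of the rational sections of $V$, and
define a unit $t\in Q_1$ by $v_i\mapsto\ell\otimes(\tau^{-1})^*v_i$.  Then
$Q_n=Q_0t^n$.

Call a homogeneous element of $Q$ a {\em scalar} if it commutes with $Q_0$.
By \eqref{eq:skew}, nonzero scalars of degree $n$ exist only if $\tau^n=1$.
In that case $\Psi^n$ is the tensor product with the line bundle
$\sL_n=\Psi^n\sO_E$, of degree $n\deg\sL$.  The scalars of degree $n$ are
then the elements of $Kt^n$, that is, the rational sections of the
subbundle $\sL_n\subset\sHom(V,\sL_n\otimes V)$.  In particular, scalars
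commute with each other, and $B$ contains no nonzero scalar of negative
degree.

\begin{lem}\label{lem:extend}
  The algebra $Q$ is a right ring of fractions of $B$, and any derivation
  $D$ of $B$ of degree $d$ extends uniquely to a derivation of $Q$ of
  degree $d$.  If $q\in Q_m$ is regular at $x$ and $\tau^{-d}x$, then
  $D(q)$ is regular at $x$.
\end{lem}

\begin{proof}
  Let $q=\sum_mq_m\in Q$, and let $y$ be a point such that each $q_m$ is
  regular at $\tau^my$.  We claim that $qs\in B$ for some homogeneous $s\in
  B$ which is invertible at $y$.  Choose an effective divisor $P$ avoiding
  $y$ such that $\tau^m(P)$ bounds the poles of $q_m$ for every $m$.  For
  $n\gg0$ we have $\Ext^1(V(P+y),\Psi^nV)=0$, so every linear map between
  the fibers at $y$ comes from some $s\in B_n$ vanishing on $P$.  Taking
  that map to be an isomorphism proves the claim.

  Thus $Q$ is the right ring of fractions of $B$ with respect to the
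  homogeneous elements that are units of $Q$.  The homomorphism $b\mapsto
  b+\epsilon D(b)$ from $B$ to $Q[\epsilon]/(\epsilon^2)$ takes these
  elements to units, so it extends uniquely to $Q$ by the universal
  property of rings of fractions \cite[\S2.1]{MR}.  This extends $D$.  For
  $q\in Q_m$ and $s$ as above, we have
  \[
  D(q)s=D(qs)-qD(s),
  \]
  so the extension has degree $d$.  If $q$ is regular at $\tau^{-d}x$, we
  may take $y=\tau^{-m-d}x$.  The left side is then $\Psi^{m+d}(s)\circ
  D(q)$, with $\Psi^{m+d}(s)$ invertible at $x$.  If $q$ is also regular at
  $x$, then so is the right side, and hence so is $D(q)$.
\end{proof}

Now let $f\in K$ and $a\in Q_0$.  Applying $D$ to $fa=af$ and using
\eqref{eq:skew} gives
\begin{equation}\label{eq:key}
[D(f),a]=(\sigma^d(f)-f)\,D(a).
\end{equation}
When $\tau^d=1$, this says that $D(f)$ is a scalar.  Thus $D|_K$ is a
derivation from $K$ to the rational sections of $\sL_d$, and by Lemma
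\ref{lem:extend} it preserves regularity at every point.  In other words,
\begin{equation}\label{eq:symbol}
D|_K\in\Gamma(E;T_E\otimes\sL_d)\qquad\text{if }\tau^d=1,
\end{equation}
where $T_E\cong\sO_E$ is the tangent bundle.

\begin{prop}\label{prop:inner}
  Let $D$ be a derivation of $B$ of degree $d$.  Then $D=\ad(p)$ for some
  $p\in B_d$ in each of the following cases:
  \begin{itemize}
  \item[(i)] $\tau^d\ne1$;
  \item[(ii)] $d<0$;
  \item[(iii)] $D$ annihilates $K$ and a nonzero scalar of positive degree.
  \end{itemize}
\end{prop}

\begin{proof}
  Suppose first that $\tau^d\ne1$.  Choose $f\in K$ with
  $h=\sigma^d(f)-f\ne0$, and put $p=h^{-1}D(f)\in Q_d$.  By \eqref{eq:key},
  the derivation $D'=D-\ad(p)$ vanishes on $Q_0$.  Applying it to
  $tf=\sigma(f)t$ gives $\sigma(h)D'(t)=0$, so $D'(t)=0$ and $D=\ad(p)$.
  As there are no nonzero scalars of degree $d$, the element $p$ does not
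  depend on $f$.  Given $x\in E$, the points $x$ and $\tau^{-d}x$ are
  distinct, so we may choose $f$ to be regular at both, with different
  values.  Then $h$ is a unit at $x$ and $D(f)$ is regular at $x$.  Thus
  $p$ is regular everywhere, which proves (i).

  We may now assume $\tau^d=1$.  We then have $D(K)=0$, by hypothesis in
  case (iii) and by \eqref{eq:symbol} in case (ii).  Given $x\in E$, a
  basis of the stalk $V_x$ gives matrix units $e_{ij}\in Q_0$ that are
  regular at $x$.  The element $p=\sum_iD(e_{i1})e_{1i}$ is regular at $x$
  by Lemma \ref{lem:extend}, and the Leibniz rule gives
  \[
  pe_{jl}=D(e_{j1})e_{1l},\qquad e_{jl}p=D(e_{j1})e_{1l}-D(e_{jl}).
  \]
  Since $D$ and $\ad(p)$ are both $K$-linear, they agree on $Q_0$.  This
  property determines $p$ up to a scalar.  Hence $p-\Tr(p)/r$ is
  independent of $x$, and so lies in $B_d$.  Subtracting the corresponding
  inner derivation, which annihilates all scalars, we may assume that
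  $D(Q_0)=0$.

  Define $c_n\in Q_d$ by $D(t^n)=c_nt^n$.  For $a\in Q_0$ we have
  $at^n=t^na'$ with $a'\in Q_0$, and applying $D$ gives $ac_n=c_na$.  Thus
  $c_n$ is a scalar, and $D(q)=c_nq$ for all $q\in Q_n$.  Taking $q$
  invertible at $x$ and using Lemma \ref{lem:extend}, we see that $c_n$ is
  regular at $x$.  So $c_n\in B_d$.  In case (ii) this forces $c_1=0$, and
  thus $D=0$.

  In case (iii) we have $c_n=0$ for some $n>0$.  The Leibniz rule gives
  $c_{j+1}=c_1+tc_jt^{-1}$.  Averaging over $0\le j<n$ and using
  $c_0=c_n=0$, we find that the scalar $c=(c_0+\cdots+c_{n-1})/n\in B_d$
  satisfies $c=c_1+tct^{-1}$.  This says that $[c,t]=D(t)$, and so
  $D=\ad(c)$.
\end{proof}

\section{Filtered deformations}

As in \cite{Rains}, graded algebras are bounded below with
finite-dimensional homogeneous components, and filtrations are ascending,
exhaustive and bounded below.  A filtered deformation of $B$ over a
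commutative $k$-algebra $R$ is a filtered $R$-algebra $A$ with an
isomorphism $\gr A\cong B_R:=B\otimes_kR$.  An {\em equivalence} is a
filtered isomorphism inducing the identity on $B_R$.  We call a
self-equivalence {\em inner} if it is conjugation by an element of
$1+A_{\le-1}$.  The group $\G_m$ acts on deformations through its action on
the graded algebra $B$.

\begin{defn}
  Form the stack of filtered deformations of $B$, with equivalences taken
  modulo inner ones.  The {\em moduli stack of filtered deformations} is
  the quotient by $\G_m$ of the complement of the trivial deformation.
\end{defn}

\begin{rem}
  If $B$ is nonnegatively graded, then $A_{\le-1}=0$, and this is exactly
  the definition of \cite{Rains}.  Otherwise the inner equivalences give
  unipotent stabilizers, which must be removed before one can embed in a
  weighted projective space.  Rains does this by regrading $B$ to make it
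  nonnegatively graded.  The above convention lets us treat every $V$ as it
  stands.  As in \cite{Rains}, weighted projective spaces are regarded as
  stacks.
\end{rem}

\begin{prop}\label{prop:moduli}
  Let $B$ be any finitely presented graded $k$-algebra whose derivations of
  negative degree are all inner.  Then $\bigoplus_{i>0}\HH^2(B)_{-i}$ is
  finite-dimensional, and the moduli stack of filtered deformations of $B$
  is closed in the weighted projective space with $\dim\HH^2(B)_{-i}$
  coordinates of weight $i$ for each $i>0$.
\end{prop}

\begin{proof}
  After splitting the filtration, a deformation over $R$ is an associative
  product
  \[
  a*b=ab+\sum_{i>0}\mu_i(a,b)
  \]
  on $B_R$, with $\mu_i$ bilinear of degree $-i$.  (Such a product always
  has a unit, since $a\mapsto1*a$ and $a\mapsto a*1$ are bijective.)  An
  equivalence from $*$ to $*'$ has the form $g=1+\sum_{i>0}g_i$, with $g_i$
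  linear of degree $-i$.  If $g_j=0$ for $j<i$, then
  \begin{equation}\label{eq:gauge}
  \mu'_j=\mu_j\quad\text{for }j<i,\qquad \mu'_i=\mu_i-\delta g_i,
  \end{equation}
  where $\delta g_i(a,b)=ag_i(b)-g_i(ab)+g_i(a)b$ is the Hochschild
  differential.

  We choose a complement to the coboundaries, for all $R$ at once.  Fix a
  homogeneous basis of $B$, and let $P^1_i$ and $P^2_i$ be the $k$-vector
  spaces with bases indexed by the matrix coefficients of $g_i$ and $\mu_i$
  respectively.  Then $g_i\in\Hom_k(P^1_i,R)$ and
  $\mu_i\in\Hom_k(P^2_i,R)$, and $\delta$ is the transpose of a $k$-linear
  map $\partial:P^2_i\to P^1_i$.  The coboundaries are precisely the
  cochains vanishing on $\ker\partial$.  Write $P^2_i=\ker\partial\oplus
  N_i$, and call $\mu_i$ {\em normal} if it vanishes on $N_i$.  Every
  $\mu_i$ is then uniquely the sum of a coboundary and a normal cochain.
  Call $*$ normal if every $\mu_i$ is.

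  Every product is equivalent to a normal one.  Indeed, by \eqref{eq:gauge}
  we can normalize $\mu_1,\mu_2,\dots$ in turn using maps $1+g_i$.  Since
  $B$ is bounded below, only finitely many of these maps affect any given
  step of the filtration.

  Next let $g$ be an equivalence between normal products, with $g_j=0$ for
  $j<i$.  Then $\delta g_i=\mu_i-\mu'_i$ is a normal coboundary, so it
  vanishes and $g_i$ is a derivation.  Its components in a $k$-basis of $R$
  are derivations of $B$, almost all zero because $B$ is finitely
  generated.  Hence $g_i=\ad(p)$ for some $p\in(B_R)_{-i}$.  Composing $g$
  with conjugation by $1-p$ in $(B_R,*)$, where $1$ is the unit for $*$,
  makes $g_i=0$ as well.  We continue in this way, noting that $p=0$ for
  $i\gg0$.  After finitely many inner corrections, $g$ has become the
  identity.  So the two products were equal and $g$ was inner.

  The stack of deformations, modulo inner equivalences, is therefore the
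  functor of normal associative products.  This is represented by $\Spec
  M$, where $M$ is the quotient of $\Sym(\bigoplus_{i>0}P^2_i)$ by the
  spaces $N_i$ and the associativity equations.  The action of $\G_m$ gives
  $P^2_i$ degree $i$, so $M_0=k$, and the trivial deformation is the point
  cut out by $M_{>0}$.  The linear part of associativity says that $\mu_i$
  is a Hochschild cocycle.  Thus the dual of $(M_{>0}/M_{>0}^2)_i$ is the
  space of normal cocycles of degree $-i$, which is $\HH^2(B)_{-i}$.  By
  induction on the degree, $M$ is generated by any homogeneous lift of a
  basis of $M_{>0}/M_{>0}^2$.  Removing the origin and dividing by $\G_m$
  gives the desired embedding, provided this basis is finite.

  To see that it is, take a finite homogeneous presentation of $B$, with
  relations $\rho_1,\dots,\rho_s$.  A cocycle $\mu$ of degree $-i$ defines
  a square-zero extension $B\oplus\epsilon B$ of $B$, with product
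  $ab+\epsilon\mu(a,b)$.  Evaluating $\rho_j$ on the generators in this
  extension gives an element of $\epsilon B_{\deg\rho_j-i}$ that depends
  linearly on $\mu$.  If all of these vanish, then the extension splits and
  $\mu$ is a coboundary.  Hence $\dim\HH^2(B)_{-i}\le\sum_j\dim
  B_{\deg\rho_j-i}$, which is finite for all $i$ and zero for $i\gg0$.
\end{proof}

It remains to check that elliptic algebras are finitely presented.  This is
a routine consequence of \eqref{eq:vanish}, by the kind of argument used in
\cite[\S4]{AZ}.

\begin{lem}\label{lem:fp}
  Every elliptic algebra $B$ is finitely presented.
\end{lem}

\begin{proof}
  Let $W'$ be a vector bundle.  Applying \eqref{eq:vanish} with $W=V(x)$
  for all $x$ shows that $\sHom(V,\Psi^nW')$ is globally generated for
  $n\gg0$.  So $W'$ is a quotient of a sum of copies of $\Psi^{-n}V$.
  Using this twice gives an exact sequence
  \[
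  (\Psi^{-m}V)^b\to(\Psi^{-l}V)^a\to V\to0,\qquad 0<l<m.
  \]
  By \eqref{eq:vanish}, it stays exact under $\Hom(V,\Psi^n{-})$ for
  $n\gg0$.  Let $C=k\oplus B_{>0}$.  We obtain a complex $C(-m)^b\to
  C(-l)^a\to C_{>0}\to0$ of left $C$-modules which is exact in large
  degrees, and thus a map from a finitely presented module to $C_{>0}$ with
  finite-dimensional kernel and cokernel.  In particular $C_{>0}$ is
  finitely generated, so $k$, and with it every finite-dimensional graded
  $C$-module, is finitely presented.  It follows that $C_{>0}$ is finitely
  presented.  Thus $\Tor^C_1(k,k)$ and $\Tor^C_2(k,k)$ are
  finite-dimensional.  For a connected graded algebra these count the
  minimal generators and relations \cite[\S1.5]{PP}, so $C$ is a finitely
  presented algebra.

  Finally, write $B=C\oplus U$ with $U$ graded and finite-dimensional.  To
  a presentation of $C$ with generators $x_i$, adjoin a homogeneous basis
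  $u_j$ of $U$, along with relations expressing $u_jx_i$, $x_iu_j$ and
  $u_ju_{j'}$ as elements of $C\oplus U$.  By induction on the length of
  words, the resulting algebra is spanned by $C$ and $U$, and so it equals
  $B$.
\end{proof}

\begin{thm}\label{thm:moduli}
  For any elliptic algebra $B$ over a field of characteristic $0$, with no
  restriction on the translation $\tau$, the moduli stack of filtered
  deformations is a closed substack of a weighted projective space.
\end{thm}

\begin{proof}
  The hypotheses of Proposition \ref{prop:moduli} hold by Proposition
  \ref{prop:inner}(ii) and Lemma \ref{lem:fp}.
\end{proof}

\begin{rem}
  The characteristic entered this proof only when we divided a trace by
  $r$, in the case $\tau^d=1$.  The theorem therefore also holds in
  positive characteristic if $r$ is invertible in $k$, or if $\tau$ has
  infinite order.
\end{rem}

\section{Centers of filtered deformations}

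Now suppose that $\tau$ has finite order $N$.  Since $Q$ is a ring of
fractions of $B$, a central element of $B$ is central in $Q$.  Thus a
nonzero element of $Z(B)_n$ is a scalar, so that $N$ divides $n$ and the
element is a global section of $\sL_n$.  In particular, $Z(B)_{\le0}=k$.
We need only one further fact about the center.

\begin{lem}\label{lem:norm}
  For each $x\in E$, some homogeneous $w\in Z(B)$ of positive degree does
  not vanish at $x$.
\end{lem}

\begin{proof}
  For $n=2N$ the bundle $\sL_n$ has degree at least $2$, so it has a global
  section $u=ft^n$ with no zeros on the finite $\tau$-orbit of $x$.  The
  rational section $t^n$ has divisor $\sum_{0\le
  i<n}\tau^i(\operatorname{div}\ell)$, which is $\tau$-invariant.  Hence
  the divisor of $t^iut^{-i}=\sigma^i(f)t^n$ is the translate by $\tau^i$
  of the divisor of $u$.  The product $w=\prod_{0\le i<N}t^iut^{-i}$ thus
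  lies in $B$ and is nonzero at $x$.  It commutes with $Q_0$ and with $t$,
  so it is central.
\end{proof}

\begin{lem}\label{lem:bracket}
  Let $m>0$.  Suppose that for each nonzero homogeneous $z\in Z(B)$ of
  positive degree we are given a derivation $D_z$ of $B$ of degree $\deg
  z-m$, and that $D_z(w)=-D_w(z)$ for all such $z$ and $w$.  Then every
  $D_z$ is inner.
\end{lem}

\begin{proof}
  If $\tau^m\ne1$, this follows from Proposition \ref{prop:inner}(i), so
  assume $\tau^m=1$.  Since $D_z(z)=0$, it suffices by Proposition
  \ref{prop:inner}(iii) to show that $D_z(K)=0$.  With $n=\deg z$, put
  \[
  \theta_z=(nz)^{-1}D_z|_K.
  \]
  By \eqref{eq:symbol}, this is a rational section of $T_E\otimes\sL_{-m}$
  which is regular away from the zeros of $z$.

  Let $x$ be a zero of $z$, and take $w$ as in Lemma \ref{lem:norm}, say of
  degree $l$.  The function $f=w^nz^{-l}\in K$ has a pole at $x$, so it is
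  not constant.  Using $D_z(z)=D_w(w)=0$, we compute
  \[
  \theta_z(f)=f(zw)^{-1}D_z(w)=-f(zw)^{-1}D_w(z)=\theta_w(f).
  \]
  Since $K/k(f)$ is finite and separable, a derivation of $K$ is determined
  by its value on $f$.  So $\theta_z=\theta_w$, and this is regular at $x$.
  Thus $\theta_z$ is a global section of a line bundle of negative degree,
  and must vanish.
\end{proof}

\begin{thm}\label{thm:center}
  Let $B$ be an elliptic algebra over a field of characteristic $0$, with
  $\tau$ of finite order.  Then $\gr Z(A)=Z(B)$ for every filtered
  deformation $A$ of $B$; that is, $Z(A)$ is a filtered deformation of
  $Z(B)$.
\end{thm}

\begin{proof}
  The leading term of a central element is central, and $Z(B)_{\le0}=k$.
  So we need only find a central lift of each nonzero $z\in Z(B)_n$ with
  $n>0$.  Call a lift $\hat z\in A_{\le n}$ of $z$ {\em $m$-central} if
  \[
  [\hat z,A_{\le j}]\subset A_{\le n+j-m}\qquad\text{for all }j.
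  \]
  Every lift is $1$-central.  Suppose that we have chosen an $m$-central
  lift of every such $z$, in every degree.  Then $\ad(\hat z)$ induces a
  derivation $D_z$ of $B=\gr A$ of degree $n-m$, and the identity $[\hat
  z,\hat w]=-[\hat w,\hat z]$ gives $D_z(w)=-D_w(z)$.  By Lemma
  \ref{lem:bracket}, $D_z=\ad(p)$ for some $p\in B_{n-m}$.  If $\hat p\in
  A_{\le n-m}$ lifts $p$, then $\hat z-\hat p$ is an $(m+1)$-central lift
  of $z$.

  We may therefore continue for all $m$.  For a fixed $z$, the $m$th
  correction lies in $A_{\le n-m}$, which is zero for $m\gg0$.  The lifts
  of $z$ thus stabilize at an element that is $m$-central for every $m$.
  Since the filtration is bounded below, that element is central.
\end{proof}

\end{document}
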